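\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bCx}{\mathbb{C}^\times}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\title{Homological mirror symmetry for\\ fiber products of conic bundles over algebraic tori}
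\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove homological mirror symmetry for the affine varieties
$\{u_{i0}\cdots u_{id_i}=f_i(z)\}$ attached to nondegenerate systems of Laurent polynomials, for any number of variables and equations and any Newton polytopes. Special cases are the smoothed conifold and the mirrors of all semi-projective toric Calabi--Yau orbifolds.
\end{abstract}

\section{Introduction}

A toric Calabi--Yau manifold is encoded by a triangulated lattice polytope. Its mirror, first proposed in string theory \cite{HIV}, is a conic bundle over an algebraic torus whose discriminant has this polytope as its Newton polytope. Abouzaid, Auroux and Katzarkov \cite{AAK} derived this pairing from the Strominger--Yau--Zaslow conjecture, and extended it in \cite[Section 11]{AAK} to fiber products of conic bundles.

The first such fiber product is the smoothed conifold
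\[
 \{u_1v_1=z-a,\ u_2v_2=z-b\}\subset\bC^4\times\bCx .
\]
Chan, Pomerleano and Ueda \cite[Theorem 1.2]{CPU} proved that two Lagrangian sections in it generate a category equivalent to the derived category of the resolved conifold with a divisor removed. In this paper we prove the corresponding equivalence in general, for the full wrapped Fukaya category.

Fix positive integers $n,m,d_1,\dots,d_m$ and lattice polytopes $\triangle_1,\dots,\triangle_m\subset\bR^n$ whose Minkowski sum has dimension $n$. (Otherwise a torus factor splits off.) Let $f=(f_1,\dots,f_m)$ be Laurent polynomials with these Newton polytopes. Following \cite{Kho}, we call $f$ \emph{nondegenerate} if, for every $\omega\in\bR^n$ including $0$ and every $I\subset\{1,\dots,m\}$, the $\omega$-initial forms of the $f_i$, $i\in I$, have independent differentials at their common zeros in $(\bCx)^n$. This is a nonempty Zariski open condition. It implies that
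\begin{equation}\label{eq:Y}
 Y_f=\{(u,z)\in\bC^{\sum(d_i+1)}\times(\bCx)^n \mid
 u_{i0}u_{i1}\cdots u_{id_i}=f_i(z),\ i=1,\dots,m\}
\end{equation}
is smooth. We give $Y_f$ its Liouville structure as an affine variety, and grade it by the holomorphic volume form
\[
 \Omega=\bigwedge_{l=1}^n d\log z_l\wedge\bigwedge_{i=1}^m\bigwedge_{j=1}^{d_i}d\log u_{ij}.
\]
Let $\cW(Y_f)$ be its wrapped Fukaya category over $\bC$, and $D^\pi\cW(Y_f)$ the split-closed derived category.

To describe the mirror, list the lattice points of $\triangle_i$ as $(\alpha(a))_{a\in A_i}$, repeating a point if necessary so that $|A_i|\ge3$. Put $A=\bigsqcup A_i$ and
\[
 v_a=(\alpha(a),e_i)\in\bZ^n\oplus\bZ^m,\qquad a\in A_i .
\]
The convex hull of the $v_a$ is the \emph{Cayley polytope}. Choose a regular triangulation of it, given by a generic height function $h\in\bR^A$, and let $\cX$ be the toric Calabi--Yau stack whose fan is the cone over this triangulation. The last $m$ coordinates of $\bZ^n\oplus\bZ^m$ define regular functions $t_1,\dots,t_m$ on $\cX$, and the mirror of $Y_f$ is
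\begin{equation}\label{eq:X}
 \cX^0=\{t_i=1+w_{i1}+\dots+w_{id_i},\ i=1,\dots,m\}\subset\cX\times(\bCx)^{\sum d_i}.
\end{equation}
If every $d_i$ is $1$, then $Y_f$ is a fiber product of conic bundles and $\cX^0$ is the complement of the divisor $\{\prod(t_i-1)=0\}$ in $\cX$.

\begin{theorem}\label{th:main}
For every nondegenerate $f$ and every regular triangulation of the Cayley polytope, there is an equivalence
\[
 D^\pi\cW(Y_f)\cong D^b\coh\cX^0
\]
of triangulated categories, induced by a quasi-equivalence of their enhancements.
\end{theorem}

We also find mirrors of the toric line bundles. For $c\in(\bCx)^A$, let $Y_c$ be the variety \eqref{eq:Y} for $f_i=\sum_{a\in A_i}c_az^{\alpha(a)}$. If $h$ avoids finitely many hyperplanes and $\tau$ is large, this system is nondegenerate whenever $|c_a|=e^{-\tau h_a}$ for all $a$. Let $L_0$ be the positive real locus of $Y_c$ for $c_a=e^{-\tau h_a}$. For $\gamma\in\bZ^A$, let $L_\gamma$ be its parallel transport along the loop $\theta\mapsto(c_ae^{\sqrt{-1}\gamma_a\theta})_a$, $0\le\theta\le2\pi$. Write $D_a$ for the toric divisor of $a\in A$, which is empty unless $a$ is a vertex of the triangulation.

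\begin{theorem}\label{th:sections}
For such $h$ and all large $\tau$, the equivalence of Theorem \ref{th:main} can be chosen to send $L_\gamma$ to $\cO_{\cX^0}(\pm\sum_a\gamma_aD_a)$, with a sign independent of $\gamma$. The $L_\gamma$ generate $D^\pi\cW(Y_c)$ under shifts and cones alone.
\end{theorem}

Several cases of Theorem \ref{th:main} are known. For $n=1$, $m\le2$ and $d_i=1$, the category of Lagrangian sections is computed in \cite{CU} and \cite{CPU}; see \cite{KS} for the full wrapped Fukaya category of the conifold. The case of one equation whose Newton polytope is a unimodular simplex, where the mirror is affine, is due to Abouzaid and Sylvan \cite{AS} and to Gammage \cite{Gam}, after Pomerleano \cite{Pom} for $d_1=1$. This case is an input to our proof. For $m=d_1=1$ and $\cX$ the canonical bundle of a toric Fano orbifold, Fang, Sun and Zhou \cite{FSZ} prove a microlocal version, for a Weinstein neighborhood of a topological skeleton of $Y_f$. Theorem \ref{th:main} concerns the Liouville manifold $Y_f$ itself, and requires neither a Fano hypothesis nor a bound on $n$, $m$ or $d_i$.

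Lekili and Segal \cite{LSe} propose a conjectural approach to such fibrations through equivariant Floer theory. Xie and Li \cite{XL} generalize \cite{CPU} in another direction, to $cA_n$ singularities, most of which are not toric and are not covered here. Pascaleff \cite{Pas} obtains examples of homological mirror symmetry by Zariski descent; we have not been able to compare his examples with ours.

The proof lets all the coefficients $c_a$ vary. The total space $\cY$ of this family is a product of the varieties of \cite{AS,Gam} and a torus, so it has an affine mirror $\Spec R$. The part of $\cY$ near the torus $\{|c_a|=e^{-\tau h_a}\}$ gives a Weinstein subdomain, whose mirror must be an open subset $U\subset\Spec R$. The fiber $Y_c$ is then mirror to the quotient of $U$ by a torus. We show that $U$ contains the semistable locus by constructing a smaller subdomain for each simplex. We show that it contains nothing else by deducing from the homological smoothness of $\cW(Y_c)$ that the quotient is separated.

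The principle that fibers of a map to a torus are mirror to torus quotients is explained by Teleman \cite{Tel}, and Shende \cite{She} derived toric mirror symmetry from the Cox construction in this spirit. Lazarev and Sylvan \cite{LSy} used the classification of thick subcategories to study Weinstein subdomains. Hu and Shende \cite{HSa,HSb} localize affine mirror equivalences by Viterbo restriction, and relate covers to torus quotients, in their work on cluster varieties. What we add to these ideas is the use of the universal family of \eqref{eq:Y} and the determination of $U$, which needs no computation of a skeleton.

Section \ref{sc:coh} contains the algebraic geometry, and Section \ref{sc:fuk} the facts on wrapped Fukaya categories that we use. Section \ref{sc:univ} treats the universal family, and Section \ref{sc:tube} relates it to its fibers. Theorem \ref{th:main} is proved in Section \ref{sc:proof} and Theorem \ref{th:sections} in Section \ref{sc:sections}. Examples are given in Section \ref{sc:ex}. The appendix deals with bundles of Liouville domains over tori.

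\section{Coherent sheaves on torus quotients}\label{sc:coh}

Let $\Sigma$ be the set of maximal simplices of the triangulation. Thus $\sigma\subset A$ belongs to $\Sigma$ if $(v_a)_{a\in\sigma}$ is a basis of $\bR^{n+m}$ and the linear form $l_\sigma$ with $l_\sigma(v_a)=h_a$ for $a\in\sigma$ satisfies
\begin{equation}\label{eq:height}
 l_\sigma(v_a)<h_a\qquad\text{for }a\notin\sigma .
\end{equation}
Each $\sigma\in\Sigma$ meets every $A_i$. Let $K$ be the kernel of the surjection $\beta\colon(\bCx)^A\to(\bCx)^{n+m}$ defined by the $v_a$. Then
\[
 \cX=\Big[\bigcup_{\sigma\in\Sigma}\{x\in\bC^A\mid x_a\ne0\text{ for }a\notin\sigma\}\Big/K\Big],
 \qquad t_i=\prod_{a\in A_i}x_a,\qquad D_a=\{x_a=0\}.
\]
Let $V\subset\bC^A\times(\bCx)^{\sum d_i}$ be defined by the equations in \eqref{eq:X}. Eliminating the $w_{i1}$ shows that $V$ is an open subset of a representation of $K$. The mirror $\cX^0$ is an open substack of $[V/K]$.

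\begin{lemma}\label{lm:maximal}
A separated open substack $\cU\subset[V/K]$ containing $\cX^0$ is equal to $\cX^0$.
\end{lemma}

\begin{proof}
The stack $[V/K]$ maps to $Z=\Spec\bC[x]^K\times(\bCx)^{\sum d_i}$. The fan of $\cX$ subdivides the cone spanned by the $v_a$, so $\cX^0$ is proper over $Z$. As $\cU$ is separated, the inclusion $\cX^0\to\cU$ is proper. Its image is open and closed, and $\cU$ is irreducible.
\end{proof}

\begin{proposition}\label{pr:proper}
Let a torus $G$ act on an affine variety, and let $U$ be an invariant open subset. If the dg category $\Dqc([U/G])$ is equivalent to the derived category of a homologically smooth $A_\infty$-category, then $G$ acts properly on $U$, that is, $[U/G]$ is separated.
\end{proposition}

\begin{proof}
Put $\cU=[U/G]$. Smoothness says that the identity is compact among colimit-preserving endofunctors of $\Dqc(\cU)$. The stack $\cU$ is perfect in the sense of \cite{BFN}. By \cite[Theorem 1.2]{BFN} these endofunctors form the category $\Dqc(\cU\times\cU)$, whose compact objects are the perfect complexes. Hence the push-forward of $\cO_\cU$ by the diagonal is perfect. Its pull-back to $U\times U$ is the push-forward of the structure sheaf by
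\[
 G\times U\to U\times U,\qquad(g,x)\mapsto(gx,x).
\]
This morphism is affine, and we have just seen that the push-forward is coherent. So it is finite.
\end{proof}

Let $\Gamma$ be a lattice. A \emph{$\Gamma$-graded} $A_\infty$-category $\cA$ is one whose morphism complexes carry a second grading by $\Gamma$, called the \emph{weight}, which all operations preserve. We write $D^\Gamma(\cA)$ for the derived category of graded modules. A \emph{graded equivalence} is a chain of weight-preserving functors which are Morita equivalences when weights are forgotten. It induces an equivalence on $D^{\Gamma'}$ for every homomorphism $\Gamma\to\Gamma'$. Indeed, full faithfulness holds weight by weight, and a graded module is right orthogonal to all weight shifts of a compact graded object exactly when the underlying module is right orthogonal to that object.

Let $R$ be a finitely generated commutative $\Gamma$-graded $\bC$-algebra, so that $G=\operatorname{Hom}(\Gamma,\bCx)$ acts on $\Spec R$. An invariant open subset $U$ is quasi-affine. Hence $\cO_U$ generates $\Dqc(U)$, and
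\begin{equation}\label{eq:equivariant}
 D^\Gamma(\RG(\cO_U))\cong\Dqc([U/G]).
\end{equation}

\begin{lemma}\label{lm:local}
\begin{enumerate}
\item[(i)] Let $E_1,\dots,E_k$ be graded perfect complexes over $R$, and let $U$ be the complement of their supports. The quotient by the $E_j$ of the $\Gamma$-graded category of graded perfect complexes is graded equivalent to $\RG(\cO_U)$, with $R$ going to $\cO_U$.
\item[(ii)] Let $R'$ be another such algebra. A graded equivalence between $\RG(\cO_U)$ and $R'$ induces an equivariant isomorphism $U\cong\Spec R'$ which matches the supports of perfect complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Hopkins--Neeman theorem \cite{Nee}, the $E_j$ split-generate the perfect complexes supported off $U$. By \cite{TT}, restriction to $U$ induces a Morita equivalence from the quotient. It preserves weights.

(ii) Taking zeroth Hochschild cohomology gives a ring isomorphism $R'\cong\cO(U)$ over which the equivalence is linear. If the graded $R'$-module $E$ corresponds to $\cO_U$, this isomorphism is the composite $R'\to\End^0(E)\cong\cO(U)$, so it preserves weights. Since $U$ is quasi-affine, $U\to\Spec R'$ is an open immersion. If it missed a closed point, the Koszul complex on generators of its ideal would annihilate $\Dqc(U)$ but not $D(R')$. So it is an isomorphism. Supports match because the support of a perfect complex $E'$ is cut out by the kernel of $R'\to\End^0(E')$.
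\end{proof}

The rings that occur below have the form
\begin{equation}\label{eq:ring}
 R=S\big[x_a:a\in B_1\sqcup\dots\sqcup B_m\big]\Big/\Big(\prod_{a\in B_i}x_a-s_i\big(1+\textstyle\sum_{j=1}^{d_i}w_{ij}\big)\Big)_{i=1}^m ,
\end{equation}
where the $B_i$ are nonempty finite sets and $S$ is the ring of Laurent polynomials in the $s_i$, the $w_{ij}$ and possibly other variables.

\begin{lemma}\label{lm:ring}
The ring \eqref{eq:ring} is a factorial domain, and $R^\times=S^\times$. If all $|B_i|\ge2$, then the $x_a$ are pairwise non-associate primes.

Suppose in addition that $R$ is $\Gamma$-graded with all variables homogeneous, and let $\Gamma_0$ be the group of weights of $S$. If the relations among the $\wt x_a$ in $\Gamma/\Gamma_0$ are generated by $\sum_{a\in B_i}\wt x_a=0$, then every homogeneous prime of weight outside $\Gamma_0$ is an associate of some $x_a$.
\end{lemma}

\begin{proof}
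If $|B_i|=1$, the variable can be eliminated, so assume that all $|B_i|\ge2$. The monomials divisible by no $\prod_{a\in B_i}x_a$ form an $S$-basis of $R$. Choose $b_i\in B_i$. Inverting the $x_a$ with $a\notin\{b_1,\dots,b_m\}$ gives the Laurent polynomial ring over $S$ in these variables. Distinct basis elements go to nonzero $S$-multiples of distinct Laurent monomials, so $R$ embeds in this ring.

For $a\in B_i$, the ring $R/(x_a)$ is a tensor product over $\bC$ of a polynomial ring, the domain $\bC[w_{i1}^{\pm1},\dots,w_{id_i}^{\pm1}]/(1+\sum_jw_{ij})$, and a ring of the form \eqref{eq:ring}. It is thus a domain, and no other $x_b$ vanishes in it. So the $x_a$ are non-associate primes, and $R$ is factorial by Nagata's criterion. A unit of $R$ is a unit of $S$ times a Laurent monomial in the inverted primes, and this monomial must be trivial.

Under the last hypothesis, distinct basis monomials have distinct weights modulo $\Gamma_0$. A homogeneous element is therefore an $S$-multiple of one of them, and is divisible by some $x_a$ unless its weight lies in $\Gamma_0$.
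\end{proof}

We will often use that, in a domain graded by a lattice, every divisor of a nonzero homogeneous element is homogeneous.

\section{Wrapped Fukaya categories and Stein subdomains}\label{sc:fuk}

We use the following results of Ganatra, Pardon and Shende. A Liouville domain and its completion have, by definition, the same wrapped Fukaya category.

\begin{enumerate}
\item[(W1)] Inclusions of Liouville sectors induce functors. Deformations of Liouville domains or sectors induce quasi-equivalences compatible with these functors \cite{GPS1,GPS2}.
\item[(W2)] If $M$ is Weinstein, then $\cW(M)$ is generated by the Lagrangian cocores and is homologically smooth \cite[Theorem 1.13 and Proposition 1.6]{GPS2}; see also \cite{CDGG,Gan}.
\item[(W3)] If $M$ and $M'$ are Weinstein, the K\"unneth functors $\cW(M)\otimes\cW(M')\to\cW(M\times M')$ and $\cW(M)\to\cW(M\times T^*[0,1])$ are Morita equivalences \cite[Theorems 1.5 and 1.13]{GPS2}.
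\item[(W4)] Let $N\subset M$ be Weinstein domains with a Weinstein cobordism between them. The Viterbo functor from $\cW(M)$ to $\cW(N)$ is the quotient by the cocores of the cobordism, and sends the other cocores to the cocores of $N$ \cite[Proposition 11.2 and its proof]{GPS2}. It is defined by including $M\times T^*[0,1]$ and $N\times T^*[0,1]$ into $M\times\bC_{\operatorname{Re}\ge0}$ stopped at $N$, the second inclusion being a Morita equivalence. By (W1) it is compatible with deformations of the pair $(M,N)$.
\item[(W5)] Let $M=M^+\cup M^-$ be a cover by Liouville sectors. Suppose that their boundaries are disjoint and cut $M$ into pieces deformation equivalent to products $F\times T^*[0,1]$ with $F$ Weinstein. Then the functor to $\cW(M)$ from the homotopy pushout of $\cW(M^+)\leftarrow\cW(M^+\cap M^-)\to\cW(M^-)$ is a Morita equivalence \cite[Theorem 1.35]{GPS2}.
\end{enumerate}

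Suppose that $M$ maps to a torus with fundamental group $\Gamma$. We then take as objects the branes equipped with a lift to the induced $\Gamma$-cover. Cocores are contractible, so this does not change the Morita class. Every chord acquires a weight in $\Gamma$, and $\cW(M)$ becomes $\Gamma$-graded. All the functors above preserve weights: they are built from counts of discs, which lift to the cover, and from localization at continuation elements, which are homogeneous. For example, $\cW((\bCx)^k)$ is graded equivalent to the group ring $\bC[\bZ^k]$, with the positive real locus as generator \cite{Abo}.

For a smooth closed subvariety $\cY$ of $\bC^{p}\times(\bCx)^q$, let $\phi$ be the sum of $|\zeta|^2$ over the affine coordinates $\zeta$ and of $|\zeta|^2+|\zeta|^{-2}$ over the torus coordinates. The Liouville structure of $\cY$ is that of $\{\phi\le C\}$, with the form $-d\phi\circ J$, where $C$ exceeds all critical values. Up to deformation it is independent of the embedding \cite[Section 4b]{Sei}.

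A \emph{Stein subdomain} of $\cY$ is a regular sublevel set of an exhausting strictly plurisubharmonic function on $\cY$. Let $N_j=\{\psi_j\le0\}$, $j=1,2$, be two of them, with $\psi_2<-\delta<0$ on $N_1$. For large $\Lambda$, the regularized maximum
\begin{equation}\label{eq:max}
 \psi=\widetilde{\max}\big(\psi_1,\Lambda(\psi_2+\delta)\big)
\end{equation}
is strictly plurisubharmonic, equals $\psi_1$ near $N_1$, and has $N_1=\{\psi\le0\}$ and $N_2=\{\psi\le\Lambda\delta\}$ as regular sublevel sets. By iteration, any finite chain of Stein subdomains, each in the interior of the next, consists of sublevel sets of one function. Such functions form a convex set, and a generic one makes the subdomains and the cobordisms between them Weinstein \cite{CE}.

\begin{proposition}\label{pr:open}
Suppose that $\cW(\cY)$ is graded equivalent to a finitely generated commutative algebra $R$.
\begin{enumerate}
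\item[(i)] A Stein subdomain $N$ determines an invariant open subset $U(N)\subset\Spec R$ such that $\cW(N)$ is graded equivalent to $\RG(\cO_{U(N)})$.
\item[(ii)] Up to graded automorphisms of $R$, the set $U(N)$ is independent of all choices and constant in smooth families of Stein subdomains.
\item[(iii)] If $N_1$ lies in the interior of $N_2$, the choices can be made so that $U(N_1)\subset U(N_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a function adapted to the chain $N\subset\{\phi\le C\}$ for large $C$. Let $U(N)$ be the complement of the supports of the cocores of the cobordism. Then (i) follows from (W4) and Lemma \ref{lm:local}(i).

The set $U(N)$ depends only on the kernel of the Viterbo functor and on the equivalence with $R$. Changing $C$ or the function, or moving $N$, deforms the pair and so preserves the kernel. Two graded equivalences with $R$ differ by a graded autoequivalence, which moves supports by a graded automorphism of $R$ by Lemma \ref{lm:local}(ii). This proves (ii).

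For (iii), use one function for the chain $N_1\subset N_2\subset\{\phi\le C\}$.
\end{proof}

\section{Mirror symmetry for the universal family}\label{sc:univ}

For a nonempty finite set $B$ and $d\ge1$, put
\[
 Y_{B,d}=\Big\{u_0\cdots u_d=\sum_{a\in B}y_a\Big\}\subset\bC^{d+1}\times(\bCx)^B .
\]
In the coordinates $y_a=c_az^{\alpha(a)}$, the total space of the family $(Y_c)_{c\in(\bCx)^A}$ is the product
\begin{equation}\label{eq:product}
 \cY=(\bCx)^n\times\prod_{i=1}^mY_{A_i,d_i}.
\end{equation}
Its volume form $\Omega\wedge\bigwedge d\log c_a$ is, up to sign, the product of $\bigwedge d\log z_l$ and the residue forms of the other factors. The arguments of $z$ and $y$ define weights in $\Gamma=\bZ^n\oplus\bZ^A$. The one explicit computation of Floer cohomology that we need is the following.

\begin{theorem}[{\cite[Theorem 1.1 and the paragraph after it]{AS}, cf.\ \cite{Gam}}]\label{th:AS}
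Grade the variety $\{u_0\cdots u_d=1+y_1+\dots+y_\ell\}\subset\bC^{d+1}\times(\bCx)^\ell$ by its residue volume form. Its wrapped Fukaya category is generated by the positive real locus, whose wrapped Floer cohomology is the ring
\[
 \bC[x_0,\dots,x_\ell,w_1^{\pm1},\dots,w_d^{\pm1}]/(x_0\cdots x_\ell-1-w_1-\dots-w_d)
\]
placed in degree zero.
\end{theorem}

We first construct some subdomains. Let $\sigma\subset A$ be a subset such that each $\sigma_i=\sigma\cap A_i$ is nonempty. For $\epsilon\in\bR_{\ge0}^{A\setminus\sigma}$, put $\epsilon_a=1$ for $a\in\sigma$ and consider
\[
 \cY^\epsilon=\Big\{(u,z,y)\ \Big|\ u_{i0}\cdots u_{id_i}=\sum_{a\in A_i}\epsilon_ay_a,\ i=1,\dots,m\Big\}.
\]
This is a smooth family with
\begin{equation}\label{eq:limit}
 \cY^0=(\bCx)^n\times(\bCx)^{A\setminus\sigma}\times\prod_iY_{\sigma_i,d_i}.
\end{equation}
Fix $C_\sigma$ above the critical values of $\phi$ on $\cY^0$. For small $\epsilon$ the sets $\cY^\epsilon\cap\{\phi\le C_\sigma\}$ form a smooth family of Stein domains. If all $\epsilon_a>0$ and $(\mu,\nu)\in\bR^n\times\bR^m$, the rescaling
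\begin{equation}\label{eq:rescale}
 z_l\mapsto e^{\mu_l}z_l,\qquad u_{i0}\mapsto e^{\nu_i}u_{i0},\qquad y_a\mapsto e^{\nu_i}\epsilon_ay_a\quad(a\in A_i)
\end{equation}
identifies $\cY^\epsilon$ with $\cY$. Let $N_\sigma=N_\sigma(\epsilon,\mu,\nu)$ be the image of $\cY^\epsilon\cap\{\phi\le C_\sigma\}$. We obtain a connected smooth family of Stein subdomains of $\cY$, and $\cW(N_\sigma)$ is graded equivalent to $\cW(\cY^0)$. The same construction applies to a single factor $Y_{B,d}$.

Next we determine the weights in Theorem \ref{th:AS}. Write $\one_B=\sum_{a\in B}e_a\in\bZ^B$.

\begin{proposition}\label{pr:weights}
There is a sign $\varepsilon=\varepsilon(|B|,d)$ such that the $\bZ^B$-graded category $\cW(Y_{B,d})$ is graded equivalent to
\[
 R_{B,d}=\bC[s^{\pm1},w_1^{\pm1},\dots,w_d^{\pm1}][x_a:a\in B]\Big/\Big(\prod_ax_a-s\big(1+\textstyle\sum_jw_j\big)\Big),
\]
where $\wt x_a=\varepsilon e_a$, $\wt s=\varepsilon\one_B$ and $\wt w_j=0$.
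\end{proposition}

\begin{proof}
If $|B|=1$, then $Y_{B,d}$ is a torus and the claim is clear. Let $|B|=\ell+1\ge2$. Dividing $u_0$ and the $y_a$ by one coordinate $y_b$ identifies $Y_{B,d}$ with the product of the variety in Theorem \ref{th:AS} and $\bCx$. The loop in $\bCx$ has weight $\one_B$. The positive real locus is contractible, and its endomorphism algebra has cohomology only in degree zero, so this algebra is graded and formal. By (W3), $\cW(Y_{B,d})$ is graded equivalent to $\bar R[s^{\pm1}]$, where $\bar R$ is the ring of Theorem \ref{th:AS} with some grading and $\wt s=\one_B$.

The units $w_j$ are homogeneous, so the map $w\colon\Spec\bar R\to(\bCx)^d$ is equivariant for the grading torus. Its fiber is reducible exactly over $\{1+\sum w_j=0\}$. This hypersurface is therefore invariant, which forces $\wt w_j=0$. Then $x_0\cdots x_\ell$ has weight zero, and so each $x_k$ is homogeneous. Let $\gamma_k\in\bZ^B/\bZ\one_B$ be the class of its weight. We have $\sum\gamma_k=0$.

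The subdomain $N_{\{b\}}\subset Y_{B,d}$ is deformation equivalent to $(\bCx)^d\times(\bCx)^B$. By Proposition \ref{pr:open} and Lemma \ref{lm:local}(ii), some nonempty invariant open subset of $\Spec\bar R[s^{\pm1}]$ has homogeneous units of every weight. Each of them is a ratio of homogeneous elements of $\bar R[s^{\pm1}]$. Hence the $\gamma_k$ generate the lattice $\bZ^B/\bZ\one_B$ of rank $\ell$, and $\sum\gamma_k=0$ generates their relations. By Lemma \ref{lm:ring}, applied after replacing $x_0$ by $sx_0$, the set $\{\gamma_0,\dots,\gamma_\ell\}$ is exactly the set of nonzero classes of weights of homogeneous primes.

A permutation $\pi$ of $B$ acts on $Y_{B,d}$, preserving $\phi$ and the square of the volume form. It induces an autoequivalence which transforms weights by $\pi$. By Lemma \ref{lm:local}(ii), there is a ring automorphism which does the same. So $\{\gamma_0,\dots,\gamma_\ell\}$ is invariant under all permutations of $B$. The size of the orbit of a nonzero class in $\bZ^B/\bZ\one_B$ is a multinomial coefficient, which exceeds $|B|$ unless the class is a multiple of some $e_a$. Hence $\{\gamma_k\}=\{\varepsilon e_a\}_{a\in B}$ for an integer $\varepsilon$, and $\varepsilon=\pm1$ because the $\gamma_k$ generate.

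Relabel the $x_k$ by $B$ and multiply them by powers of $s$ so that $\wt x_a=\varepsilon e_a$. The relation becomes $\prod x_a=s^\varepsilon(1+\sum w_j)$, and we rename $s^\varepsilon$ as $s$.
\end{proof}

By \eqref{eq:product} and (W3), $\cW(\cY)$ is graded equivalent to
\begin{equation}\label{eq:R}
 R=\bC[\xi_1^{\pm1},\dots,\xi_n^{\pm1}]\otimes\bigotimes_{i=1}^mR_{A_i,d_i},
\end{equation}
where the weights of the $\xi_l$ are the standard basis of $\bZ^n$. Lemma \ref{lm:ring} applies to $R$, with
\[
 \Gamma/\Gamma_0=\bigoplus_i\bZ^{A_i}/\bZ\one_{A_i}.
\]
The $x_a$ have distinct weights in this group, so every graded automorphism of $R$ multiplies each $x_a$ by a unit. In particular it preserves the open sets
\[
 U_\sigma=\{x_a\ne0\text{ for all }a\notin\sigma\}\subset\Spec R .
\]

\begin{proposition}\label{pr:charts}
One has $U(N_\sigma)=U_\sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:limit} and Lemma \ref{lm:local}(ii), $U(N_\sigma)$ is affine, with graded coordinate ring
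\[
 R'=\bC[\bZ^n\oplus\bZ^{A\setminus\sigma}]\otimes\bigotimes_iR_{\sigma_i,d_i}.
\]
Its complement is therefore an invariant divisor. As $R$ is factorial, $R'\cong R[(g_1\cdots g_k)^{-1}]$ for non-associate homogeneous primes $g_j$, and $R'^\times/R^\times$ is free on the $g_j$.

Lemma \ref{lm:ring} describes the units of both rings. Comparing ranks gives $k=|A\setminus\sigma|$. Comparing weights shows that the $\wt g_j$ span the same subgroup of $\Gamma/\Gamma_0$ as the $e_a$ with $a\notin\sigma$. These $k$ classes $e_a$ are independent, because each $\sigma_i$ is nonempty. So the $\wt g_j$ are independent in $\Gamma/\Gamma_0$. By Lemma \ref{lm:ring} the $g_j$ are associates of variables $x_a$, that is, $U(N_\sigma)=U_{\sigma'}$ for some $\sigma'\subset A$. For each $i$, the sets $\{e_a\}_{a\in A_i\setminus\sigma'}$ and $\{e_a\}_{a\in A_i\setminus\sigma}$ are bases of the same subgroup of $\bZ^{A_i}/\bZ\one_{A_i}$.

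If $|\sigma_i|\ge2$, this subgroup contains no $e_a$ with $a\in\sigma_i$, so $\sigma'_i=\sigma_i$. If $\sigma_i=\{b\}$, then $\sigma_i'=\{b'\}$ for some $b'$. Take the $\epsilon_a$, $a\notin\sigma$, all equal. Then $N_\sigma$ is invariant under any permutation $\pi$ of the coordinates $y_a$ with $a\in A_i\setminus\{b\}$. The induced automorphism of $R$ sends $x_a$ to an associate of $x_{\pi(a)}$, so Proposition \ref{pr:open}(ii) gives $\pi(b')=b'$. Since $|A_i|\ge3$, the only common fixed point of these permutations is $b$.
\end{proof}

\section{Subdomains fibered over tori}\label{sc:tube}

In this section we recover $\cW(Y_c)$ from a Stein subdomain of $\cY$. The potential of the fiber is
\[
 \phi_0=\sum_{i,j}|u_{ij}|^2+\sum_l\big(|z_l|^2+|z_l|^{-2}\big).
\]

\begin{lemma}\label{lm:tame}
As $f$ ranges over a compact set of nondegenerate systems with Newton polytopes $\triangle_i$, the critical points of $\phi_0|_{Y_f}$ stay in a compact set.
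\end{lemma}

\begin{proof}
Let $(u,z)$ be critical. Differentiating along $(u_{ij},u_{ik})\mapsto(e^tu_{ij},e^{-t}u_{ik})$ gives $|u_{ij}|^{d_i+1}=|f_i(z)|$ for all $j$. So it suffices to confine $z$. Put $I=\{i\mid f_i(z)=0\}$ and $H_I=\{f_i=0,\ i\in I\}$. Near $z$, lift $H_I$ to $Y_f$ through $(u,z)$ by setting $u_{ij}=0$ for $i\in I$, and taking $u_{ij}$ to be a constant phase times a branch of $f_i^{1/(d_i+1)}$ for $i\notin I$. This shows that $z$ is a critical point on $H_I$ of
\[
 \Phi=\sum_l\big(|z_l|^2+|z_l|^{-2}\big)+\sum_{i\notin I}(d_i+1)|f_i|^{2/(d_i+1)}.
\]

Compactify $(\bCx)^n$ by a smooth fan refining the normal fans of the $\triangle_i$. If the lemma fails, there is a sequence of such pairs $(f,z)$, with $I$ fixed, in which $f$ converges and $z$ tends to a boundary point. By nondegeneracy, the toric boundary and the closures of the $\{f_i=0\}$ cross normally. So there are coordinates $\zeta_k$ near that point, depending holomorphically on $f$, in which those of these divisors that pass through the point are coordinate hyperplanes.

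Let $J$ index the hyperplanes which are boundary divisors or belong to some $i\notin I$. Each summand of $\Phi$ has the form $T=e^b\prod_{k\in J}|\zeta_k|^{p_k}$, with $b$ smooth and $p_k\in\bR$. The vector field
\[
 \mathsf v=\sum_{k\in J}|\zeta_k|\log|\zeta_k|\,\frac{\partial}{\partial|\zeta_k|}
\]
is defined at the points of the sequence, bounded, and tangent to $H_I$. It satisfies
\[
 \mathsf vT=T(\log T-b+\mathsf vb)\ge T(\log T-C)
\]
for a constant $C$. The right-hand side is bounded below and tends to infinity with $T$. Since $\Phi\to\infty$ along the sequence, $\mathsf v\Phi\to\infty$. This contradicts $\mathsf v\Phi=0$.
\end{proof}

Nondegenerate systems with given Newton polytopes form a connected set. By Lemma \ref{lm:tame}, the graded Liouville manifolds $Y_f$ are therefore all deformation equivalent.

Fix $\rho\in\bR^A$ and write $c_a=\exp(\rho_a+\eta_a+\sqrt{-1}\theta_a)$. We regard $\eta$ and $\theta$ as functions on $\cY$. The map $\theta$ defines weights in $\bZ^A$.

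\begin{proposition}\label{pr:tube}
Let $r>0$, and suppose that every $c$ with $|\eta|\le r$ gives a nondegenerate system with Newton polytopes $\triangle_i$. Then each compact subset of $\{|\eta|<r\}\subset\cY$ lies in the interior of a Stein subdomain $M$ such that
\[
 D^{\bZ^A}(\cW(M))\cong D(\cW(Y_{\exp\rho})).
\]
\end{proposition}

\begin{proof}
The function $\psi_\Lambda=\phi_0+\Lambda|\eta|^2$ is exhausting and strictly plurisubharmonic on $\cY$ for $\Lambda>0$. By Lemma \ref{lm:tame}, the set $E$ of fiberwise critical points of $\phi_0$ in $\{|\eta|\le r\}$ is compact. Fix $C'>\max_E\phi_0$. A critical point of $\psi_\Lambda$ with $|\eta|\le r$ lies in $E$ and satisfies $d\phi_0=-2\Lambda\sum\eta_ad\eta_a$. The $d\eta_a$ are independent along $E$, so at such a point
\begin{equation}\label{eq:bound}
 2\Lambda|\eta|\le\kappa_0,\qquad\psi_\Lambda<C'+\kappa_0r/2,
\end{equation}
with $\kappa_0$ independent of $\Lambda$.

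Take $C>C'+\kappa_0r/2$. For $\Lambda\ge C/r^2$, the set $M_\Lambda=\{\psi_\Lambda\le C\}$ lies in $\{|\eta|<r\}$ and has regular boundary. These sets form a smooth family of Stein subdomains. We put
\[
 M=M_{C/r^2}=\{\phi_0/C+|\eta|^2/r^2\le1\},
\]
whose interior contains the given compact set when $C$ is large.

The map $(\theta,\eta)$ is a proper submersion on $\{\phi_0\le C',\ |\eta|\le r\}$, and also on the part where $\phi_0=C'$. So
\[
 P=\{\phi_0\le C',\ \eta=0\}
\]
is a bundle of Liouville domains over the $\theta$-torus, with the form $\lambda_P=-d\phi_0\circ J|_P$. Moreover $\{\phi_0\le C',\ |\eta|\le r\}$ can be identified with $P\times\{|\eta|\le r\}$ compatibly with $\theta$ and $\eta$. In the coordinates $p=2\Lambda\eta$, the Liouville form of $\psi_\Lambda$ is
\[
 -d\phi_0\circ J+\sum_ap_a\,d\theta_a .
\]
Fix a large $\kappa>\kappa_0$ and let $Q_\Lambda=P\times\{|p_a|\le\kappa\text{ for all }a\}$. As $\Lambda\to\infty$, the form on this fixed compact manifold converges in $C^\infty$ to $\lambda_P+\sum p_ad\theta_a$. The limit is the Liouville domain $P^\sharp$ of the appendix. Being a Liouville domain is an open condition, so $Q_\Lambda$ is a Liouville domain deformation equivalent to $P^\sharp$ for large $\Lambda$.

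Since $\Lambda|\eta|^2=|p|^2/4\Lambda$, the domain $Q_\Lambda$ lies in the interior of $M_\Lambda$ for large $\Lambda$. By \eqref{eq:bound}, its interior contains every critical point of $\psi_\Lambda$ in $M_\Lambda$. The Liouville vector field is the gradient of $\psi_\Lambda$, so the cobordism between the two domains is trivial. Thus $M$ is deformation equivalent to $P^\sharp$.

The same argument applies if some of the $c_a$ are frozen at $e^{\rho_a}$. It shows that the domains $P_j^\sharp$ of the appendix are deformation equivalent to Stein domains. The grading of $\cY$ induces the grading of the fiber by $\Omega$, so the claim follows from Proposition \ref{pr:bundle}.
\end{proof}

\section{Mirror symmetry for the fibers}\label{sc:proof}

We now assemble the proof of Theorem \ref{th:main}. Since $c_a=y_az^{-\alpha(a)}$, the weights defined by $\theta$ are obtained from those in $\Gamma$ by
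\begin{equation}\label{eq:coarse}
 \bZ^n\oplus\bZ^A\to\bZ^A,\qquad(k,\gamma)\mapsto\big(\gamma_a-\langle\alpha(a),k\rangle\big)_{a\in A}.
\end{equation}
This defines an action of $G=(\bCx)^A$ on $\Spec R$.

\begin{proposition}\label{pr:U}
There is an invariant open subset $U\subset\Spec R$ such that
\begin{enumerate}
\item[(i)] $D(\cW(Y_f))\cong\Dqc([U/G])$,
\item[(ii)] $U$ contains $U_\sigma$ for every $\sigma\in\Sigma$, and
\item[(iii)] $G$ acts properly on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\rho=-\tau h$. For $\sigma\in\Sigma$, choose the parameters in \eqref{eq:rescale} by
\[
 \epsilon_a=e^{-\tau(h_a-l_\sigma(v_a))},\qquad(-\mu,\nu)=-\tau l_\sigma .
\]
By \eqref{eq:height}, $\epsilon_a\to0$ for $a\notin\sigma$ as $\tau\to\infty$, so $N_\sigma$ is defined for large $\tau$. The functions $\log|z_l|$ and $\log|y_a|$ are bounded on $\{\phi\le C_\sigma\}$. Hence on $N_\sigma$, for $a\in A_i$,
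\[
 \log|c_a|=\log\epsilon_a+\nu_i-\langle\alpha(a),\mu\rangle+O(1)=-\tau h_a+O(1).
\]
So there is an $r$, independent of $\tau$, such that all the $N_\sigma$ lie in $\{|\eta|<r\}$.

Choose a nonzero Laurent polynomial $\Delta(c)$ which vanishes whenever the system defined by $c$ is degenerate or has a smaller Newton polytope. After a small change of $h$, which does not affect $\Sigma$, one monomial of $\Delta$ has smaller $h$-degree than all the others. For large $\tau$ this monomial dominates on $\{|\eta|\le r\}$, so $\Delta$ has no zero there.

Proposition \ref{pr:tube} now gives a Stein subdomain $M$ whose interior contains every $N_\sigma$. Put $U=U(M)$. Then
\[
 D(\cW(Y_f))\cong D(\cW(Y_{\exp\rho}))\cong D^{\bZ^A}(\cW(M))\cong\Dqc([U/G])
\]
by Lemma \ref{lm:tame}, Proposition \ref{pr:tube}, Proposition \ref{pr:open}(i) and \eqref{eq:equivariant}. This is (i). Statement (ii) follows from Propositions \ref{pr:open} and \ref{pr:charts}, since graded automorphisms of $R$ preserve $U_\sigma$. Statement (iii) follows from (i), (W2) and Proposition \ref{pr:proper}.
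\end{proof}

So far the signs in Proposition \ref{pr:weights} could differ from one factor to another. The toric diagram of the conifold rules this out.

\begin{lemma}\label{lm:sign}
The sign $\varepsilon(k,d)$ is the same for all $k\ge3$ and $d\ge1$.
\end{lemma}

\begin{proof}
Given $(k_1,d_1)$ and $(k_2,d_2)$ with signs $\varepsilon_1$ and $\varepsilon_2$, apply Proposition \ref{pr:U} with $n=1$, $\triangle_1=\triangle_2=[0,1]$ and $|A_i|=k_i$. Pick $a_j\in A_1$ and $b_j\in A_2$ with $\alpha(a_j)=\alpha(b_j)=j$ for $j=0,1$, and triangulate the square by $\{a_0,a_1,b_0\}$ and $\{a_1,b_0,b_1\}$.

Fix $w$ with $1+\sum_jw_{ij}=0$ for $i=1,2$. Let $q(\zeta,\zeta')\in\Spec R$ be the point with this $w$, with
\[
 x_{a_0}=\zeta,\qquad x_{b_1}=\zeta',\qquad x_{a_1}=x_{b_0}=0,
\]
and with all other coordinates equal to $1$. By (ii), it lies in $U$ unless $\zeta=\zeta'=0$. The one-parameter subgroup $g$ of $G$ given by $e_{a_0}-e_{a_1}-e_{b_0}+e_{b_1}$ fixes $\xi$, $s$ and $w$, and
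\[
 g(t)\,q(\zeta,\zeta')=q(t^{\varepsilon_1}\zeta,t^{\varepsilon_2}\zeta').
\]
If $\varepsilon_1=-\varepsilon_2$, then $g(t^{\varepsilon_1})\,q(1,t)=q(t,1)$. As $t\to0$, both points converge in $U$ while $g(t^{\varepsilon_1})$ leaves every compact set. This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:sign}, after composing the action with inversion if necessary, $G$ acts on $x_a$ with weight $e_a$ and on $s_i$ with weight $\one_{A_i}$. By \eqref{eq:coarse}, after inverting the $\xi_l$ if necessary, it acts on $\xi_l$ with weight $\sum_a\alpha(a)_le_a$. Thus
\[
 (\xi,s)\colon\Spec R\to(\bCx)^{n+m}
\]
is equivariant for the surjection $\beta$, and its fiber over the identity is $V$. This gives $[\Spec R/G]\cong[V/K]$, and identifies $[\bigcup_{\sigma\in\Sigma}U_\sigma/G]$ with $\cX^0$.

By Proposition \ref{pr:U}, $[U/G]$ is a separated open substack containing $\cX^0$. It equals $\cX^0$ by Lemma \ref{lm:maximal}. Hence $D(\cW(Y_f))\cong\Dqc(\cX^0)$. Since $\cX^0$ is smooth, passing to compact objects gives the theorem.
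\end{proof}

\section{Lagrangian mirrors of line bundles}\label{sc:sections}

To prove Theorem \ref{th:sections}, we follow the positive real locus $L_+\subset\cY$ through the preceding argument. All the potentials we have used are invariant under complex conjugation, and the homotopies between them and the trivialization in Proposition \ref{pr:tube} can be chosen compatibly with it. The Liouville forms then vanish on $L_+$, so the deformation equivalences preserve it. By Theorem \ref{th:AS} and (W3), $L_+$ corresponds to the module $R$.

\begin{lemma}\label{lm:cocore}
Let $M$ be as in Proposition \ref{pr:tube}, with $C$ so large that its interior meets $L_+$. Then the Viterbo functor sends $L_+$ to $L_+\cap M$.
\end{lemma}

\begin{proof}
By (W4), it suffices to make $L_+$ the cocore of a handle of $M$. Near $L_+$, use the coordinates
\[
 \zeta=(\log z_l,\ \log c_a,\ \log u_{ij})_{l,\,a,\,i,\,j\ge1},
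\]
in which $L_+=\{\operatorname{Im}\zeta=0\}$. On $L_+$, the functions $\phi$ and $\phi_0$ are positive combinations of exponentials of linear forms, and both $\phi$ and $\psi_\Lambda$ have positive definite Hessian. The regularized maximum is convex and nondecreasing, with partial derivatives summing to one. So the function $\psi$ given by \eqref{eq:max} for $M\subset\{\phi\le\mathrm{const}\}$ also has positive definite Hessian on $L_+$. Its only critical point on $L_+$ is its minimum $q$, which lies in the interior of $M$.

Near $q$ we have $\psi=\psi_\Lambda$ up to a constant. For fixed $\operatorname{Re}\zeta$, the inequality $|f_i|\le\sum|c_az^{\alpha(a)}|$ shows that $\psi_\Lambda$ is largest at $\operatorname{Im}\zeta=0$. Subtract from $\psi$ a small multiple of $|\operatorname{Im}\zeta|^2$, cut off near $q$ by a conjugation-invariant function. Then $q$ becomes a nondegenerate critical point of index $\dim_\bC\cY$. The gradient is tangent to $L_+$, so $L_+$ is its unstable manifold. The other critical points lie away from $L_+$, and the remaining generic perturbations can be made there.
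\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sections}]
By Lemmas \ref{lm:cocore} and \ref{lm:local}(i), $L_+\cap M$, with a suitable grading and lift, corresponds to $\cO_U$. The deformation from $M$ to $P^\sharp$ takes it to $L_0\times\bR^A$. By Proposition \ref{pr:bundle}, the equivalence sends $L_0$ to $\cO_{\cX^0}$, and $L_\gamma$ to the twist of $\cO_{\cX^0}$ by the character $\pm\gamma$. This twist is $\cO_{\cX^0}(\pm\sum\gamma_aD_a)$.

These line bundles split-generate $D^b\coh\cX^0$ because $U$ is quasi-affine. They also generate its Grothendieck group, because $\cX^0$ is open in the quotient of a vector space by $K$. By Thomason's theorem \cite{Tho}, a dense triangulated subcategory whose classes generate the Grothendieck group is the whole category.
\end{proof}

\section{Examples}\label{sc:ex}

We take all $d_i=1$.

Let $n=1$, $f_1=z-a$ and $f_2=z-b$ with $a\ne b$. The Cayley polytope is the unit square, and $\cX$ is the total space of $\cO_{\bP^1}(-1)^{\oplus2}$. For a suitable $\gamma$, the pair $(L_0,L_\gamma)$ goes to $(\cO,\cO(1))$, as in \cite[Theorem 1.2]{CPU}. Two polynomials of degrees $k$ and $l$ with $k+l$ distinct nonzero roots give the 3-folds of \cite[Section 9]{CPU}.

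For $m=1$, the Cayley polytope is $\triangle_1$. Every semi-projective toric Calabi--Yau orbifold comes from a regular triangulation of a lattice polytope, so for each of them
\[
 D^\pi\cW(\{uv=f(z)\})\cong D^b\coh(\cX\setminus\{t=1\}).
\]
For $n=2$, this allows mirror curves $\{f=0\}$ of any genus.

Finally, let $m=n+1$, $f_i=1+z_i$ for $i\le n$, and $f_{n+1}=1+c/(z_1\cdots z_n)$ with $c\ne0,(-1)^{n+1}$. Then $\cX$ is the total space of $\cO_{\bP^n}(-1)^{\oplus(n+1)}$. We obtain homological mirror symmetry for the local model of the standard flop in every odd dimension $2n+1\ge3$.

\appendix

\section{Bundles of Liouville domains over tori}

Let $\theta\colon P\to(\bR/2\pi\bZ)^k$ be a smooth fiber bundle, with a one-form $\lambda_P$ which makes each fiber a Liouville domain. We allow corners. Put
\[
 P^\sharp=\Big(P\times[-\kappa,\kappa]^k,\ \lambda_P+\sum_{j=1}^kp_j\,d\theta_j\Big).
\]
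In a local trivialization the form is $\lambda_\theta+\sum p_j'd\theta_j$, where $\lambda_\theta$ is the form on the fiber and $p_j'-p_j$ is a function on $P$. Its differential is symplectic. If $Z_\theta$ is the Liouville vector field of the fiber, that of $P^\sharp$ is
\[
 Z_\theta+\sum_j\big(p_j'+(\partial_{\theta_j}\lambda_\theta)(Z_\theta)\big)\,\partial_{p'_j}.
\]
So $P^\sharp$ is a Liouville domain for large $\kappa$, and its completion is the product of the fiberwise completion of $P$ with $\bR^k$.

Let $P_j$ be the restriction of $P$ to $\{\theta_{j+1}=\dots=\theta_k=0\}$, so that $P_0$ is a fiber. A grading of $P^\sharp$ induces gradings of all the $P_j^\sharp$.

\begin{proposition}\label{pr:bundle}
If every $P_j^\sharp$ is deformation equivalent to a Weinstein domain, then $L\mapsto L\times\bR^k$ induces an equivalence
\[
 D(\cW(P_0))\cong D^{\bZ^k}(\cW(P^\sharp)).
\]
Parallel transport of $L$ along a loop of class $\gamma\in\bZ^k$ shifts the weight of its image by $\pm\gamma$, with a sign depending only on conventions.
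\end{proposition}

Products of Lagrangians are made cylindrical as in \cite[Theorem 1.5]{GPS2}.

\begin{proof}
The domain $P_j^\sharp$ is obtained by the same construction from a bundle over the $\theta_j$-circle with fiber $P_{j-1}^\sharp$. Write $M$ and $F$ for the completions of $P_j^\sharp$ and $P_{j-1}^\sharp$, and $(\theta,p)$ for $(\theta_j,p_j)$. By induction it suffices to prove
\begin{equation}\label{eq:step}
 D^{\bZ^{j-1}}(\cW(F))\cong D^{\bZ^j}(\cW(M)).
\end{equation}

Pull the bundle back by a degree one map of the circle which fixes $0$ and is constant near $0$ and near $\pi$. This changes $M$ by a deformation, and makes it a product of a fiber with a cotangent bundle near these two points. Cover the circle by two closed arcs $I^\pm$ which overlap in small intervals $I_0$ and $I_\pi$ around them. The preimages $M^\pm$, $M_0$ and $M_\pi$ are Liouville sectors.

By Moser's argument \cite[Proposition 11.8]{CE}, the completed bundle over $I^\pm$ has a trivialization in which the forms on the fibers are $\lambda_F+d_Fg_\theta$. Here $g$ has compact support in $F\times I^\pm$, and we may take the trivialization and $g$ independent of $\theta$ over $I_0$ and over $I_\pi$. After adding to $p$ a function on $F\times I^\pm$, the Liouville form of $M^\pm$ is
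\[
 \lambda_F+p\,d\theta+dg .
\]
Scaling $g$ to zero deforms $M^\pm$ to $F\times T^*I^\pm$, and its two subsectors to $F\times T^*I_0$ and $F\times T^*I_\pi$. By (W1) and (W3), the four inclusions of $M_0$ and $M_\pi$ into $M^\pm$ induce Morita equivalences, and so does $\cW(F)\to\cW(M_0)$. The hypothesis of (W5) also holds.

The homotopy pushout in (W5) is the localization of a Grothendieck construction at morphisms of weight zero. It is therefore a graded category, and its functor to $\cW(M)$ is a graded equivalence. For a graded category $\cA$, the category $D^{\bZ^j}(\cA)$ is the ordinary derived category of the category formed by all weight shifts of objects of $\cA$ and the morphisms of weight zero. Passing to this category commutes with the Grothendieck construction and with localization. Over an arc, it splits into one summand for each lift of the arc to $\bR$. Hence $D^{\bZ^j}(\cW(M))$ is the colimit of the categories $D^{\bZ^{j-1}}(\cW(-))$ along the infinite diagram
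\[
 \cdots\to M^-\leftarrow M_0\to M^+\leftarrow M_\pi\to M^-\leftarrow\cdots .
\]
Every arrow induces an equivalence, and the indexing category has contractible nerve. So each term maps to the colimit by an equivalence, which proves \eqref{eq:step}.

Finally, let $L_t$, $0\le t\le1$, be the parallel transport of $L$ along a loop of class $\gamma$. The branes $L_t\times\bR^k$ form an isotopy in the completion of $P^\sharp$. Its lift to the $\bZ^k$-cover ends on the sheet which differs by $\gamma$ from the initial one. This gives the last assertion.
\end{proof}

\begin{thebibliography}{CDGG24}

\bibitem[AAK16]{AAK} M.~Abouzaid, D.~Auroux and L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES \textbf{123} (2016), 199--282.

\bibitem[Abo12]{Abo} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012), 27--79.

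\bibitem[AS21]{AS} M.~Abouzaid and Z.~Sylvan, \emph{Homological mirror symmetry for local SYZ singularities}, arXiv:2107.05068.

\bibitem[BFN10]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[CDGG24]{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[CE12]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications, vol.~59, 2012.

\bibitem[CPU16]{CPU} K.~Chan, D.~Pomerleano and K.~Ueda, \emph{Lagrangian torus fibrations and homological mirror symmetry for the conifold}, Comm. Math. Phys. \textbf{341} (2016), 135--178.

\bibitem[CU13]{CU} K.~Chan and K.~Ueda, \emph{Dual torus fibrations and homological mirror symmetry for $A_n$-singularities}, Commun. Number Theory Phys. \textbf{7} (2013), 361--396.

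\bibitem[FSZ26]{FSZ} B.~Fang, Y.~Sun and P.~Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem[Gam21]{Gam} B.~Gammage, \emph{Local mirror symmetry via SYZ}, arXiv:2105.12863.

\bibitem[Gan13]{Gan} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GPS20]{GPS1} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES \textbf{131} (2020), 73--200.

\bibitem[GPS24]{GPS2} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), 499--635.

\bibitem[HIV00]{HIV} K.~Hori, A.~Iqbal and C.~Vafa, \emph{D-branes and mirror symmetry}, arXiv:hep-th/0005247.

\bibitem[HS26a]{HSa} M.~Hu and V.~Shende, \emph{Ice and mirrors}, arXiv:2611.21484.

\bibitem[HS26b]{HSb} M.~Hu and V.~Shende, \emph{Sinks and mirrors}, arXiv:2611.11660.

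\bibitem[Kho77]{Kho} A.~G. Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem[KS23]{KS} A.~Keating and I.~Smith, \emph{Symplectomorphisms and spherical objects in the conifold smoothing}, arXiv:2301.10525.

\bibitem[LSe23]{LSe} Y.~Lekili and E.~Segal, \emph{Equivariant Fukaya categories at singular values}, arXiv:2304.10969.

\bibitem[LSy20]{LSy} O.~Lazarev and Z.~Sylvan, \emph{Prime-localized Weinstein subdomains}, arXiv:2009.09490.

\bibitem[Nee92]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Pas26]{Pas} J.~Pascaleff, \emph{Examples of homological mirror symmetry via Zariski descent}, arXiv:2611.14310.

\bibitem[Pom21]{Pom} D.~Pomerleano, \emph{Intrinsic mirror symmetry and categorical crepant resolutions}, arXiv:2103.01200.

\bibitem[Sei08]{Sei} P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, Int. Press, 2008, 211--253.

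\bibitem[She21]{She} V.~Shende, \emph{Toric mirror symmetry revisited}, arXiv:2103.05386.

\bibitem[Tel14]{Tel} C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM, Seoul 2014, vol.~II.

\bibitem[Tho97]{Tho} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[TT90]{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[XL25]{XL} B.~Xie and Y.~Li, \emph{Plumbings of lens spaces and crepant resolutions of compound $A_n$ singularities}, arXiv:2511.22837.

\end{thebibliography}

\end{document}
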